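\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sg}{\mathcal{T}}
\newcommand{\Sweak}{\mathcal{S}_{\mathrm{weak}}}
\newcommand{\SBV}{\mathcal{S}^0_{\mathrm{BV},\epsilon}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[A short proof of weak-BV stability]{A short proof of quantitative weak-BV stability for the full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L65; Secondary 76N15, 35L45, 35B35.}
\keywords{full Euler system, relative entropy, weak-BV stability, shift, front tracking.}

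\begin{document}

\begin{abstract}
Chen, Faile and Krupa proved that small-BV solutions of the full Euler system are H\"older-$1/2$ stable in $L^2$ among bounded entropy solutions with strong traces. We give a short proof which takes no estimate from the theory of $a$-contraction as given. Shocks are shifted with an explicit speed, and their dissipation is computed from one quadratic polynomial. The front tracking scheme is restarted at equally spaced times, which removes the need for generation orders. The only substantial external input is the classical $L^1$-Lipschitz semigroup of small-BV solutions.
\end{abstract}

\maketitle

\section{Introduction}

We study discontinuous solutions of a hyperbolic system of conservation laws
\begin{equation}\label{cl0}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u^0,
\end{equation}
and their stability under perturbations which need not be small or of bounded variation. Our system is the full Euler system in Lagrangian coordinates,
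\begin{equation}\label{cl}
\tau_t-w_x=0,\qquad w_t+p_x=0,\qquad \big(e+\tfrac12w^2\big)_t+(pw)_x=0,
\end{equation}
with unknown $u=(\tau,w,e+\frac12w^2)$. The letters $\tau,w,e,p$ stand for specific volume, velocity, internal energy and pressure. The gas is polytropic with exponent $\gamma>1$. We normalize the temperature $\theta$ and the physical entropy $S$ so that
\begin{equation}\label{eos}
\theta=p\tau,\qquad e=\frac{\theta}{\gamma-1},\qquad S=\mu\log\theta-\log p,\qquad\text{where }\mu=\frac{\gamma}{\gamma-1}.
\end{equation}
The characteristic speeds are $-c,0,c$, with $c=\sqrt{\gamma p/\tau}$. The function $\eta=-S$ is a strictly convex entropy with flux $q=0$, so the entropy inequality is $\partial_tS\ge0$. As usual it is imposed up to the initial time:
\begin{equation}\label{ent}
\int_0^T\!\!\int_\R S(u)\,\phi_t\,dx\,dt+\int_\R S(u^0)\,\phi(x,0)\,dx\le0\qquad\text{for }0\le\phi\in C_c^\infty(\R\times[0,T)).
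\end{equation}

For data of small total variation, solutions were constructed by Glimm \cite{Glimm}, and they form a Lipschitz semigroup in $L^1$ \cite{BLY,Bbook}. Comparison with rougher solutions relies on the relative entropy of Dafermos \cite{Daf} and DiPerna \cite{DiP}. At a shock this quantity is controlled only after the shock has been shifted (Leger \cite{Leger}, Leger and Vasseur \cite{LV}), and for systems a contraction also requires a weight (Kang and Vasseur \cite{KV}). Chen, Krupa and Vasseur \cite{CKV,CKV2} combined shifts and weights with front tracking to obtain qualitative weak-BV stability. Chen, Faile and Krupa then proved a H\"older estimate, first for $2\times2$ systems \cite{CFK1} and afterwards for \eqref{cl} \cite{CFK2}.

The proof in \cite{CFK2} has three main inputs. The first is the quantitative shock estimate \cite[Proposition 3.1]{CFK1}, a delicate sharpening of the small-shock theory of Golding, Krupa and Vasseur \cite{GKV}. The second is the shifted front tracking scheme of \cite{CKV2}, together with its weight. The third is an estimate for the Bressan--Liu--Yang functional along shifted fronts. The subsequent works \cite{ChFK,KMOV} also quote the shock estimate of \cite{CFK1}. The purpose of this paper is to prove the theorem of \cite{CFK2} without any of the three.

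\bigskip

To state it, fix a bounded convex open set $\V$ with closure in $\{\tau>0,\ e>0\}$, and a state $d\in\V$.

\begin{definition}[Strong traces \cite{LV}]\label{def:trace}
A bounded function $u$ on $\R\times[0,T)$ has \emph{strong traces} if for every Lipschitz curve $X$ there are bounded functions $u_\pm(t)$, also written $u(X(t)\pm,t)$, with
\[
\lim_{n\to\infty}\int_0^T\sup_{0<y<1/n}|u(X(t)\pm y,t)-u_\pm(t)|\,dt=0 .
\]
\end{definition}

Let $\Sweak$ be the set of weak solutions $u\colon\R\times[0,T)\to\V$ of \eqref{cl} which satisfy \eqref{ent} and have strong traces. We use the representative for which $t\mapsto u(\cdot,t)$ is weak-$*$ continuous on $[0,T]$. Let $\SBV$ be the set of functions $v^0$ with $\norm{v^0-d}_{L^\infty}\le\epsilon$ and $\TV(v^0)\le\epsilon$.

\begin{theorem}[{Chen--Faile--Krupa \cite[Theorem 2]{CFK2}}]\label{main}
There are $\epsilon,s,C>0$, depending only on $\gamma$, $\V$ and $d$, with the following property. Let $R,T>0$ and $u\in\Sweak$, and let $v$ be the classical small-BV solution with data $v^0\in\SBV$. For $t\in[0,T]$ put $A=\norm{u^0-v^0}_{L^2((-R-st,R+st))}$. Then
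\begin{equation}\label{mainest}
\norm{u(\cdot,t)-v(\cdot,t)}_{L^2((-R,R))}\le C\big(A+t^{1/4}\sqrt A\,\big)\le K\sqrt A,
\end{equation}
where $K$ depends only on $\gamma,\V,d,R,T$.
\end{theorem}

The outline of the argument is due to \cite{CFK1,CFK2}. One builds a piecewise constant function $\psi$ whose shocks are shifted so that it stays near $u$ in $L^2$. The entropy dissipated by the shifts then bounds the $L^1$ distance from $\psi$ to $v$. We carry out each part differently.

\begin{itemize}
\item A shock moves at the sound speed of $u$, with an explicit correction where the pressure of $u$ is low. The Rankine--Hugoniot relations say that a certain quadratic polynomial is the same on both sides of a jump. This reduces the dissipation estimate to a one-dimensional integral, whose sign is read off as in Leger's scalar theorem \cite{Leger}. Large and small perturbations are treated together (Proposition \ref{prop:shock}).
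\item Every interaction is resolved by a simplified solver in the style of \cite{BJ,Bbook}. Its error is stored in a stationary front and released at the next multiple of a time step $\delta$. The accumulated error is then $O(\delta)$ by Glimm's estimate alone. Since the shifts do not depend on the weight, the weight can be written down afterwards in closed form (Section \ref{sec:ft}).
\item We compare $\psi$ directly with $v$ by Bressan's error formula \cite[Theorem 2.9]{Bbook}. No second front tracking approximation and no Lyapunov functional appear (Section \ref{sec:L1}).
\end{itemize}

We assume Lax's solution of the Riemann problem and the $L^1$ semigroup (Theorem \ref{thm:sg}), and prove the rest. Our shock computation uses the polytropic law, so it does not replace \cite[Proposition 3.1]{CFK1} for general systems.

\medskip
\noindent\textbf{Notation.} The letter $C$ denotes a positive constant depending only on $\gamma,\V,d$, not always the same one. Quantities belonging to a state $v$, $v_L$, $v_R$ or $u_\pm$ carry a bar or the matching subscript, as in $\bar p$, $p_L$, $p_\pm$.

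\section{$L^2$ estimates at contacts, rarefactions and shocks}\label{sec:L2}

Following Serre and Vasseur \cite{SV}, we multiply the relative entropy and its flux by the temperature of the reference state. For $u,v\in\bar\V$ this gives
\begin{align*}
H(u|v)&:=\bar\theta\,\eta(u|v)=\tfrac12(w-\bar w)^2+e-\bar e+\bar p(\tau-\bar\tau)-\bar\theta(S-\bar S),\\
G(u;v)&:=\bar\theta\,q(u;v)=(p-\bar p)(w-\bar w).
\end{align*}
We write $F_\lambda=G-\lambda H$ for the flux through a curve of speed $\lambda$. Since $\eta$ has positive definite Hessian on the compact convex set $\bar\V$,
\begin{equation}\label{quad}
C^{-1}|u-v|^2\le H(u|v)\le C|u-v|^2,\qquad |G(u;v)|\le CH(u|v).
\end{equation}
For constant $v$ and $u\in\Sweak$ we have $H(u|v)_t+G(u;v)_x=-\bar\theta\,\partial_tS\le0$.

Call a triple $(u_-,u_+,\lambda)$ with $u_\pm\in\bar\V$ \emph{admissible} if
\[
f(u_+)-f(u_-)=\lambda(u_+-u_-)\qquad\text{and}\qquad\lambda(S_--S_+)\ge0.
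\]
The case $u_-=u_+$ is allowed. For an admissible triple and any $v$,
\begin{equation}\label{jump}
F_\lambda(u_+;v)-F_\lambda(u_-;v)=\lambda\bar\theta(S_+-S_-)\le0 .
\end{equation}
Strong traces enter only through the next lemma, which is standard (see \cite{LV}).

\begin{lemma}\label{lem:trace}
Let $u\in\Sweak$.
\begin{enumerate}
\item[(a)] Along a Lipschitz curve $X$, the triple $(u_-,u_+,\dot X)$ is admissible for a.e.\ $t$.
\item[(b)] If $X<Y$ are Lipschitz curves on an open time interval and $v$ is constant, then in distributions
\[
\frac{d}{dt}\int_{X(t)}^{Y(t)}H(u|v)\,dx\le F_{\dot X}\big(u(X+,t);v\big)-F_{\dot Y}\big(u(Y-,t);v\big).
\]
\item[(c)] Let $\ell\colon\bar\V\to\R$ be continuous. From any point $(x_0,t_0)$ there issues a Lipschitz curve $X$ on $[t_0,T]$ such that $\dot X$ lies between $\ell(u_-)$ and $\ell(u_+)$ for a.e.\ $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
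For (a) and (b), test \eqref{cl} and \eqref{ent} with a function of $t$ times a cutoff which is linear in $x$ on strips of width $1/n$ along the curves, and use Definition \ref{def:trace}. For (c), solve
\[
\dot X_n=n\int_0^{1/n}\ell\big(u(X_n+y,t)\big)\,dy,\qquad X_n(t_0)=x_0 .
\]
The right side is bounded uniformly in $n$ and is Lipschitz in $X_n$. Along a subsequence, $X_n\to X$ uniformly and $\dot X_n\to\dot X$ weak-$*$. Thus $\dot X_n(t)$ is an average of $\ell(u(\cdot,t))$ over an interval shrinking to $X(t)$, uniformly in $t$. By Definition \ref{def:trace} applied to $X$, the distance from $\dot X_n$ to the interval with endpoints $\ell(u_\pm)$ tends to $0$ in $L^1$. The claim follows in the weak limit.
\end{proof}

A \emph{front} is a pair of states $(v_L,v_R)$, in a sufficiently small ball around $d$, of one of the following kinds.
\begin{itemize}
\item For $i=1,3$, an \emph{$i$-front} is a pair joined by Lax's $i$-th wave curve. The state \emph{ahead} of it is $v_L$ if $i=1$ and $v_R$ if $i=3$. Its \emph{strength} $\sigma$ is the pressure behind minus the pressure ahead. It is a shock if $\sigma>0$ and a rarefaction if $\sigma<0$.
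\item A \emph{$2$-front} is any pair with $p_L=p_R$. Its \emph{defect} is $|w_R-w_L|$. A $2$-front without defect is a contact discontinuity.
\end{itemize}
Given a front, weights $a_L,a_R\ge1$ and an admissible triple, the quantity to be estimated is
\[
D=a_RF_\lambda(u_+;v_R)-a_LF_\lambda(u_-;v_L).
\]
The reflection $(x,w)\mapsto(-x,-w)$ exchanges the families $1$ and $3$ and preserves $D$, so in the proofs we need only consider the families $2$ and $3$. The two easy cases go back to \cite{SV} and to Chen, Frid and Li \cite{CFL}, respectively.

\begin{lemma}\label{lem:easy}
Let $a_L=a_R\le2$ and let $(u_-,u_+,\lambda)$ be admissible.
\begin{enumerate}
\item[(a)] For a $2$-front and $\lambda=0$, we have $D\le C|w_R-w_L|$.
\item[(b)] For a rarefaction front, with $\lambda$ the characteristic speed of its family at the state ahead, we have $D\le C\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
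By \eqref{jump}, $D\le a_L[F_\lambda(u;v_R)-F_\lambda(u;v_L)]$ with $u=u_-$. In case (a) the bracket equals $-(p-p_L)(w_R-w_L)$.

In case (b), let $v$ run along the $3$-rarefaction curve, parametrized by $\bar p\in[p_L,p_R]$. Then $\bar w'=1/\bar c$, $\bar S'=0$, $\bar\theta'=\bar\tau/\mu$ and $\bar e'=-\bar p\bar\tau'$. Hence
\[
H'=-\frac{w-\bar w}{\bar c}+(\tau-\bar\tau)-\frac{\bar\tau}{\mu}(S-\bar S),\qquad G'=-(w-\bar w)-\frac{p-\bar p}{\bar c},
\]
and so
\[
G'-\bar cH'=-\frac1{\bar c}\Big[p-\bar p+\bar c^2(\tau-\bar\tau)-(\gamma-1)\bar p\,(S-\bar S)\Big].
\]
The bracket is the function $p=\exp((\gamma-1)S-\gamma\log\tau)$ minus its linearization at $(\bar\tau,\bar S)$. This function is convex, so the bracket is nonnegative. As $|\lambda-\bar c|\le C|\sigma|$, we get $F_\lambda'\le C|\sigma|$. Now integrate in $\bar p$.
\end{proof}

For a $3$-shock $(v_L,v_R)$ we define the \emph{shift speed}
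\begin{equation}\label{ell}
\ell(u)=\left(\frac{\gamma p+\frac38(\gamma+1)\max\{p_R-p,0\}}{\tau}\right)^{1/2}.
\end{equation}
For a $1$-shock we replace $p_R$ by $p_L$ and $\ell$ by $-\ell$. In both cases $C^{-1}\le|\ell|\le C$ on $\bar\V$.

\begin{proposition}\label{prop:shock}
There is $\Lambda>0$, depending only on $\gamma,\V,d$, such that the following holds for every shock with states sufficiently close to $d$. Let $\sigma$ be its strength and $\lambda_0$ its Rankine--Hugoniot speed. Suppose the weight ahead of the shock is $e^{\Lambda\sigma}$ times the weight behind it. Then every admissible triple with $\lambda$ between $\ell(u_-)$ and $\ell(u_+)$ satisfies
\[
D\le-C^{-1}\sigma(\lambda-\lambda_0)^2 .
\]
\end{proposition}

\begin{proof}
We treat a $3$-shock, so that $\sigma=p_L-p_R$, $a_R=e^{\Lambda\sigma}a_L$ and $C^{-1}\le\lambda\le C$. We may assume $p_L\le\frac32p_R$. The constants $C$ below do not depend on $\Lambda$.

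\smallskip
\noindent\emph{1. A polynomial conserved across jumps.} Given a state $u$ and the speed $\lambda$, define $p^*$ by
\[
2\tau\lambda^2=(\gamma+1)p^*+(\gamma-1)p,
\]
and consider the polynomial in a pressure variable $\pi$
\begin{equation}\label{P}
P(\pi)=2\lambda^2(e+\tau\pi)-(\pi-p)^2=\frac{\gamma+1}{\gamma-1}\,pp^*+(\gamma+1)(p+p^*)\pi-\pi^2 .
\end{equation}
Where $\pi$ and $P(\pi)$ are positive, put
\[
\Sigma(\pi)=\mu\log\frac{P(\pi)}{2\mu\lambda^2}-\log\pi .
\]
The first form of $P$ gives $P(p)=2\mu\lambda^2\theta$, so $\Sigma(p)=S$. The second gives $\mu\pi P'-P=-\frac{\gamma+1}{\gamma-1}(\pi-p)(\pi-p^*)$, that is,
\begin{equation}\label{Sigma}
\Sigma'(\pi)=-\omega(\pi)(\pi-p)(\pi-p^*),\qquad\omega(\pi)=\frac{\gamma+1}{(\gamma-1)\,\pi P(\pi)} .
\end{equation}
Completing the square in $w$, we find for any state $v$
\[
H-\frac G\lambda=\frac{\zeta^2}{2}+\frac{P(\bar p)}{2\lambda^2}-\mu\bar\theta-\bar\theta(S-\bar S),\qquad \zeta=\Big(w-\frac p\lambda\Big)-\Big(\bar w-\frac{\bar p}\lambda\Big).
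\]
If $P(\bar p)>0$, set $y=P(\bar p)/(2\mu\lambda^2\bar\theta)$. Then $\Sigma(\bar p)=\mu\log y+\bar S$, and therefore
\begin{equation}\label{key}
-\frac{F_\lambda(u;v)}{\lambda\bar\theta}=\frac{\zeta^2}{2\bar\theta}+\mu(y-1-\log y)+\Sigma(\bar p)-S .
\end{equation}

The Rankine--Hugoniot relations say that $w-p/\lambda$, $\tau+w/\lambda$ and $e+\frac12w^2-pw/\lambda$ agree at $u_-$ and $u_+$. Hence so do $\tau+p/\lambda^2$ and $e-p^2/(2\lambda^2)$, which determine the coefficients of $P$. Thus \emph{$u_-$ and $u_+$ have the same $w-p/\lambda$, the same $P$ and the same $\Sigma$.}

If $u_-\ne u_+$, then $p_-\neq p_+$, and the second form of $P$ shows that $p_\pm^*=p_\mp$. Between these two pressures the concave function $P$ is positive, and $\Sigma$ is strictly increasing by \eqref{Sigma}. So $S_-\ge S_+$ forces $p_->p_+$.

\smallskip
\noindent\emph{2. Location of the roots.} Write $p_1=p_+$ and $p_2=p_+^*$. By \eqref{ell}, the inequality $\lambda\ge\ell(u)$ is equivalent to $p^*-p\ge\frac34\max\{p_R-p,0\}$, and equality corresponds to equality. If $u_-\ne u_+$, this inequality fails at $u_-$ because $p_-^*<p_-$, so it holds at $u_+$. If $u_-=u_+$, it holds with equality. In all cases
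\begin{equation}\label{roots}
p_2-p_1\ge\tfrac34\max\{p_R-p_1,0\},
\end{equation}
and one of the following occurs:
\[
\text{(A)}\quad p_2=p_-;\qquad\qquad\text{(B)}\quad u_-=u_+,\quad p_1<p_R,\quad p_2=\tfrac14p_1+\tfrac34p_R .
\]
By \eqref{roots}, $p_2\ge\frac34p_R\ge\frac12p_L$. By \eqref{P}, $P\ge p_1p_2$ on $(0,2p_2]$. Thus $P$ and $\omega$ lie between $C^{-1}$ and $C$ on the smallest interval containing $p_1,p_2,p_R,p_L$. In particular \eqref{key} applies to $(u_+,v_R)$ and to $(u_-,v_L)$.

\smallskip
\noindent\emph{3. Two scalar inequalities.} Put $\alpha=p_1-p_R$, $\beta=p_2-p_L$ and $\rho^2=\alpha^2+\beta^2$, with $\rho\geq0$. We claim that
\begin{align}
\Sigma(p_R)-S_+&\ge0,\label{sc1}\\
M:=\big(\Sigma(p_R)-S_+\big)-\big(\Sigma(p_L)-S_-\big)&\ge C^{-1}\sigma\rho^2 .\label{sc2}
\end{align}
Let $\varphi(\pi)=(\pi-p_1)(\pi-p_2)$, so that $\Sigma'=-\omega\varphi$ and $S_+=\Sigma(p_1)$.

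The function $\Sigma$ decreases to the left of $p_1$ and increases on $[p_1,p_2]$. This gives \eqref{sc1} when $p_R\le p_2$. Suppose $p_R>p_2$. On $[p_1,p_R]$ we have $\pi\le\frac43p_2$, so $(\pi P)'\ge\pi(4p_2-3\pi)\ge0$ and $\omega$ is nonincreasing. Since $-\varphi$ changes sign from $+$ to $-$ at $p_2$,
\[
\Sigma(p_R)-\Sigma(p_1)\ge-\omega(p_2)\int_{p_1}^{p_R}\varphi\,d\pi=\omega(p_2)\,\alpha^2\Big(\frac{p_2-p_1}2-\frac{p_R-p_1}3\Big).
\]
This is nonnegative by \eqref{roots}, which proves \eqref{sc1}.

For \eqref{sc2}, note that
\[
M=\int_{p_R}^{p_L}\omega\varphi\,d\pi-\int_{p_+}^{p_-}\omega\varphi\,d\pi .
\]
In case (A) the second integral is over $[p_1,p_2]$, which is exactly the set where $\varphi\le0$. So $(\mathbf 1_{[p_R,p_L]}-\mathbf 1_{[p_1,p_2]})\varphi\ge0$ pointwise, and we may replace $\omega$ by its lower bound:
\[
CM\ge\int_{p_R}^{p_L}\varphi\,d\pi-\int_{p_1}^{p_2}\varphi\,d\pi=\frac\sigma4(\alpha+\beta)^2+\frac{\sigma+2(p_2-p_1)}{12}(\alpha-\beta)^2\ge\frac{\sigma\rho^2}6 .
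\]
In case (B) the second integral vanishes, and $\pi-p_2\ge\frac14(\pi-p_1)$ for $\pi\ge p_R$. Hence
\[
CM\ge\frac14\int_{p_R}^{p_L}(\pi-p_1)^2\,d\pi\ge\frac\sigma{12}(p_L-p_1)^2\ge\frac{\sigma\rho^2}{24}.
\]

\smallskip
\noindent\emph{4. The remaining terms.} Let $N_R,\zeta_R,y_R$ denote the value of \eqref{key} and the quantities $\zeta,y$ for the pair $(u_+,v_R)$. Define $N_L,\zeta_L,y_L$ likewise for $(u_-,v_L)$. Put $\xi_R=(\zeta_R,y_R-1)$ and $\xi_L=(\zeta_L,y_L-1)$.

Apply Part 1 to the shock $(v_L,v_R,\lambda_0)$ itself. Its polynomial $P_0$ is the last expression in \eqref{P} with $(p,p^*)=(p_R,p_L)$, and it takes the values $2\mu\lambda_0^2\theta_R$ at $p_R$ and $2\mu\lambda_0^2\theta_L$ at $p_L$. Therefore $y_R$ and $y_L$ are the values at $p_R$ and $p_L$ of
\[
\frac{\lambda_0^2}{\lambda^2}\,\frac{P}{P_0}=\frac{\lambda_0^2}{\lambda^2}\Big(1+\frac{P-P_0}{P_0}\Big).
\]
The coefficients of $P-P_0$ are bounded by $C\rho$, and $P_0\ge C^{-1}$ on $[p_R,p_L]$. Thus $|y_R-\lambda_0^2/\lambda^2|\le C\rho$ and $|y_L-y_R|\le C\sigma\rho$. Also $w_L-w_R=\sigma/\lambda_0$, which gives $\zeta_L-\zeta_R=\sigma(1/\lambda-1/\lambda_0)$. Altogether,
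\begin{equation}\label{xi}
|\lambda-\lambda_0|\le C(|\xi_R|+\rho),\qquad|\xi_L-\xi_R|\le C\sigma(|\xi_R|+\rho).
\end{equation}

For $\xi=(\zeta,y-1)$ let $\Psi(\xi)=\zeta^2/(2\theta_R)+\mu(y-1-\log y)$. Our points lie in a fixed set $\{|\zeta|\le C,\ C^{-1}\le y\le C\}$, on which $\Psi\ge C^{-1}|\xi|^2$, $|\nabla\Psi|\le C|\xi|$ and $|\nabla^2\Psi|\le C$. By \eqref{key} and \eqref{sc1},
\[
N_R\ge\Psi(\xi_R)\ge C^{-1}|\xi_R|^2 .
\]
Since $P_0(p_L)-P_0(p_R)=\gamma\sigma(p_L+p_R)$, we have $\theta_R\le\theta_L\le e^{C\sigma}\theta_R$. So \eqref{key}, \eqref{sc2}, \eqref{xi} and Taylor's formula give
\[
N_R-N_L\ge M+\Psi(\xi_R)-\Psi(\xi_L)\ge C^{-1}\sigma\rho^2-C\sigma|\xi_R|(|\xi_R|+\rho)-C\sigma^2(|\xi_R|+\rho)^2 .
\]
Finally $a_R\theta_R/(a_L\theta_L)\ge1+(\Lambda-C)\sigma$ and $N_R\geq0$, so
\[
\frac{-D}{\lambda a_L\theta_L}=\frac{a_R\theta_R}{a_L\theta_L}N_R-N_L\ge(\Lambda-C)\sigma N_R+N_R-N_L .
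\]
For $\Lambda$ large and $\sigma$ small, Young's inequality bounds the right side below by $C^{-1}\sigma(|\xi_R|^2+\rho^2)$. We conclude by the first inequality in \eqref{xi}.
\end{proof}

\section{A restarted front tracking scheme and its weight $a(x,t)$}\label{sec:ft}

Fix $u\in\Sweak$, $v^0\in\SBV$ and $\delta>0$. At each time, the approximation $\psi$ is described by a finite list of fronts with positions $x_1\le\dots\le x_N$, the right state of each being the left state of the next. Fronts with equal left and right states are discarded. The list evolves by four rules.

\smallskip
\noindent\textbf{Start.} Choose $\psi(\cdot,0)\in\SBV$ piecewise constant, with finitely many jumps and $\norm{\psi(\cdot,0)-v^0}_{L^\infty}\le\delta$. Replace each jump by the waves of its Riemann problem, cutting rarefactions into fronts with $|\sigma|\le\delta$.

\smallskip
\noindent\textbf{Motion.} A $2$-front does not move. A rarefaction front moves at the characteristic speed of the state ahead. A shock follows a curve given by Lemma \ref{lem:trace}(c) for its shift speed $\ell$, issuing from the point where the front was produced.

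\smallskip
\noindent\textbf{Interaction.} Two consecutive fronts interact if they have the same position and the family of the left one is at least that of the right one, unless they are rarefactions of the same family. Let $v_L,v_R$ be their outer states. For $i=1,3$, let $\sigma_i$ be the sum of the strengths of those among the two which are $i$-fronts. Replace the pair by
\begin{itemize}
\item the $1$-front of strength $\sigma_1$ with left state $v_L$,
\item the jump between the two resulting inner states, and
\item the $3$-front of strength $\sigma_3$ with right state $v_R$.
\end{itemize}
Since $p_R-p_L=\sigma_1-\sigma_3$, the middle jump is a $2$-front. If several interactions are possible at one time, perform them one after another, in any order, until none is left.

\smallskip
\noindent\textbf{Restart.} At the times $\delta,2\delta,\ldots$ in $(0,T)$, before any interaction, replace each $2$-front by the waves of its Riemann problem, cutting rarefactions as at the start.

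\smallskip
The \emph{size} $m$ of a front is $|\sigma|$ in the families $1$ and $3$, and $|w_R-w_L|+|S_R-S_L|$ in the family $2$. It is comparable to $|v_R-v_L|$. Let $Z$ be the sum of the defects of all $2$-fronts. With $k_\alpha$ the family of the $\alpha$-th front, we use Glimm's functionals in the form
\[
L=\sum_\alpha m_\alpha,\qquad Q=\sum_{\alpha<\beta,\ k_\alpha\ge k_\beta}m_\alpha m_\beta .
\]

\begin{proposition}\label{prop:ft}
For $\epsilon$ small, $\psi$ is defined on $[0,T]$ and has finitely many interactions. Its states are within $C\epsilon$ of $d$, and $L\le C\epsilon$. The shocks created at all restarts have total strength at most $C\epsilon$, and
\begin{equation}\label{err}
\int_0^T\Big(Z+\sum_{\mathrm{rarefactions}}\sigma_\alpha^2\Big)\,dt\le C(1+T)\,\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{One interaction.} In the coordinates $(p,w,S)$, the jump across a $1$- or $3$-front is a $C^2$ function $j(\sigma,v)$ of its strength and the state ahead, with $j(0,v)=0$. Hence
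\[
|j(\sigma,v)-j(\sigma,v')|\le C|\sigma||v-v'|,\qquad|j(\sigma+\sigma',v)-j(\sigma,v)-j(\sigma',v)|\le C|\sigma\sigma'| .
\]
Let the incoming sizes be $m',m''$. By these bounds, in each of the families $1$ and $3$ the outgoing jump differs from the sum of the incoming jumps by at most $Cm'm''$. The total jump is unchanged, so the same holds in the family $2$. The outgoing fronts have increasing families and form no pair counted in $Q$. Thus
\begin{equation}\label{int}
\Delta L\le Cm'm'',\qquad\Delta Z\le Cm'm'',\qquad\Delta Q\le-m'm''+CLm'm'' .
\end{equation}

\emph{One restart.} A $2$-front without defect solves its own Riemann problem, and the solution of the Riemann problem is Lipschitz in the data. So a restart creates $1$- and $3$-fronts of total size at most $CZ$, and changes the sizes of the $2$-fronts by at most $CZ$ in total. Since $Z\le L$,
\begin{equation}\label{res}
\Delta L\le CZ,\qquad\Delta Q\le CLZ,
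\end{equation}
and afterwards $Z=0$.

\emph{Uniform bounds.} Let $L_0\le C\epsilon$ be the initial value of $L$. Let $\Gamma$ be the sum of $m'm''$ over the interactions performed so far, and $\Gamma_k$ the part coming from times in $[k\delta,(k+1)\delta)$. By \eqref{int}, $Z\le C\Gamma_k$ during this time interval. Hence the values of $Z$ at the restarts performed so far add up to at most $C\Gamma$. If $L\le2L_0$ held before each operation so far, then \eqref{int} and \eqref{res} give
\[
L\le L_0+C\Gamma,\qquad0\le Q\le L_0^2-\Gamma+CL_0\Gamma .
\]
For small $\epsilon$ this implies $\Gamma\le2L_0^2$, and then $L\le2L_0$. By induction these bounds always hold. The leftmost state never changes, so all states are within $C\epsilon$ of $d$. The total size created at restarts is at most $C\Gamma\le C\epsilon$.

\emph{Finiteness.} Consider three integers: the number of fronts of the families $1$ and $3$, the number of pairs in which a $3$-front precedes a $1$-front, and the number of pairs counted in $Q$. An interaction within the family $1$ or $3$ lowers the first. An interaction of a $3$-front with a $1$-front keeps the first and lowers the second. An interaction involving a $2$-front keeps the first two and lowers the third. The triple therefore decreases lexicographically, and only finitely many interactions occur between two restarts.

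Consecutive fronts of increasing families move apart, because their speeds have different signs. Consecutive rarefactions of one family also move apart, because $c$ increases with $p$ at constant $S$. So once the interactions at a given time are exhausted, the positions are strictly ordered on a nonempty open time interval, which ends at the next interaction or restart. Hence $\psi$ is defined up to time $T$.

\emph{Errors.} Two rarefactions never merge, so every rarefaction front has $|\sigma|\le\delta$. The left side of \eqref{err} is therefore at most $C\delta\sum_k\Gamma_k+2L_0\delta T$.
\end{proof}

Interactions and restarts do not change $\psi(\cdot,t)$ as a function of $x$, and all speeds are bounded by $C$. Thus $\norm{\psi(\cdot,t)-\psi(\cdot,t')}_{L^1}\le C|t-t'|$.

\smallskip
\noindent\textbf{The weight.} As in \cite{CKV,CKV2}, the weight records the shocks moving toward $x$. Let $B(t)$ be the total strength of the shocks created at restarts later than $t$. With $\Lambda$ from Proposition \ref{prop:shock}, set
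\begin{equation}\label{a}
a(x,t)=\exp\Lambda\bigg(B(t)+\sum_{\text{$3$-shocks},\ x_\alpha(t)<x}\sigma_\alpha+\sum_{\text{$1$-shocks},\ x_\alpha(t)>x}\sigma_\alpha\bigg).
\end{equation}
By Proposition \ref{prop:ft}, $1\le a\le2$ for small $\epsilon$. The weight has no jump across rarefactions and $2$-fronts, and across a shock it has the ratio required in Proposition \ref{prop:shock}. An interaction does not increase the total shock strength in either family, since $\max\{\sigma,0\}$ is subadditive. The shocks created at a restart are paid for by the drop in $B$. So at every time
\begin{equation}\label{adec}
a(x,t+)\le a(x,t-)\qquad\text{for a.e. }x .
\end{equation}

\section{$L^1$ distance from the shifted approximation to the BV solution}\label{sec:L1}

We use the classical $L^1$ theory in the following form.

\begin{theorem}[{Bressan--Liu--Yang \cite{BLY}; see \cite[Chapters 7--9]{Bbook}}]\label{thm:sg}
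There are $\epsilon_0,s_0,C>0$ such that, for every $\phi$ with $\norm{\phi}_*:=\norm{\phi-d}_{L^\infty}+\TV(\phi)\le\epsilon_0$, front tracking approximations of \eqref{cl} with data $\phi$ converge to a unique limit $\Sg_t\phi$. For such data:
\begin{enumerate}
\item[(i)] $\norm{\Sg_t\phi}_*\le C\norm{\phi}_*$ and $\norm{\Sg_t\phi-\phi}_{L^1}\le Ct$, and $\Sg_{t+h}\phi=\Sg_t\Sg_h\phi$ whenever both sides are defined;
\item[(ii)] $\norm{\Sg_t\phi-\Sg_t\phi'}_{L^1((-r,r))}\le C\norm{\phi-\phi'}_{L^1((-r-s_0t,r+s_0t))}$ for all $r,t>0$;
\item[(iii)] if $\phi$ is piecewise constant with finitely many jumps, then for small $t$ the function $\Sg_t\phi$ is obtained by piecing together Lax's solutions of the Riemann problems at the jumps.
\end{enumerate}
\end{theorem}

The references take $\phi-d\in L^1$ and state (ii) on the whole line. The form above follows from finite speed of propagation, on replacing the data by $d$ outside a bounded interval. The classical solution in Theorem \ref{main} is $v(\cdot,t)=\Sg_tv^0$.

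We now fix the speed of information $s\geq1$. We take it larger than $s_0$, larger than all front speeds, and so large that $|G|\le sH$; see \eqref{quad}. Fix $R>0$ and $t_*\in(0,T]$, and put
\[
I_t=\big(-R-s(t_*-t),\ R+s(t_*-t)\big),\qquad0\le t\le t_* .
\]
Let $\mathcal J(t)$ be the set of shocks of $\psi$ lying in $I_t$, and let $\lambda_\alpha$ be their Rankine--Hugoniot speeds. Below, $o(1)$ denotes a quantity which tends to $0$ with $\delta$ when $R$ and $T$ are fixed.

\begin{lemma}\label{lem:L1}
For $\epsilon$ small,
\[
\norm{\psi(\cdot,t_*)-v(\cdot,t_*)}_{L^1((-R,R))}\le C\int_0^{t_*}\sum_{\alpha\in\mathcal J(t)}\sigma_\alpha|\dot x_\alpha-\lambda_\alpha|\,dt+o(1).
\]
\end{lemma}

\begin{proof}
We follow the proof of \cite[Theorem 2.9]{Bbook}. Write $\psi(t)=\psi(\cdot,t)$ and
\[
g(t)=\norm{\Sg_{t_*-t}\psi(t)-\Sg_{t_*}v^0}_{L^1((-R,R))}.
\]
We must bound $g(t_*)$. By (i) and (ii), $g(0)=o(1)$ and
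\[
|g(t+h)-g(t)|\le C\norm{\psi(t+h)-\Sg_h\psi(t)}_{L^1(I_{t+h})}.
\]
In particular $g$ is Lipschitz. For a.e.\ $t$ the fronts have distinct positions, are differentiable at $t$, and avoid the endpoints of $I_t$. By (iii), we may then compute the last norm for small $h$ one front at a time.

A shock contributes at most $C\sigma_\alpha|\dot x_\alpha-\lambda_\alpha|h+o(h)$. A rarefaction front differs from the exact fan by $C|\sigma_\alpha|$ on an interval of length $C|\sigma_\alpha|h$. A $2$-front differs from its Riemann solution, whose contact is also stationary, by $C$ times its defect on an interval of length $Ch$. Therefore
\[
g'(t)\le C\sum_{\alpha\in\mathcal J(t)}\sigma_\alpha|\dot x_\alpha-\lambda_\alpha|+C\Big(Z+\sum_{\mathrm{rarefactions}}\sigma_\alpha^2\Big).
\]
Integrate and use \eqref{err}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove \eqref{mainest} at the time $t=t_*$, so that $A=\norm{u^0-v^0}_{L^2(I_0)}$. The case $t=0$ is immediate.

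\subsection{Step 1: The weighted entropy}
Define
\[
E(t)=\int_{I_t}a(x,t)\,H\big(u(x,t)\,|\,\psi(x,t)\big)\,dx .
\]
Call a time \emph{exceptional} if there is an interaction or a restart, or if a front meets an endpoint of $I_t$. The endpoints move inward faster than any front, so there are finitely many exceptional times.

Between two of them, apply Lemma \ref{lem:trace}(b) to each region where $\psi$ and $a$ are constant, and add the results. The endpoints of $I_t$ contribute positive multiples of $G-sH$ and $-G-sH$, which are nonpositive. Each front contributes its quantity $D$, evaluated at a triple which is admissible by Lemma \ref{lem:trace}(a). Lemma \ref{lem:easy} and Proposition \ref{prop:shock} give, in distributions,
\begin{equation}\label{dE}
E'(t)\le-\frac1C\sum_{\alpha\in\mathcal J(t)}\sigma_\alpha(\dot x_\alpha-\lambda_\alpha)^2+C\Big(Z+\sum_{\mathrm{rarefactions}}\sigma_\alpha^2\Big).
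\end{equation}

In particular $E$ has essential one-sided limits at each exceptional time $t_0\in(0,t_*)$. We check that $E(t_0+)\le E(t_0-)$. Freeze the coefficients by setting
\[
\tilde E(t)=\int_{I_{t_0}}a(x,t_0-)\,H\big(u(x,t)\,|\,\psi(x,t_0)\big)\,dx .
\]
Recall that $H(u|v)$ is $-\bar\theta S(u)$ plus an affine function of $u$. By \eqref{ent} and the weak continuity of $u$, the function $\tilde E$ is a.e.\ equal to the sum of a nonincreasing function and a continuous one. As $t\to t_0\pm$, the functions $\psi(\cdot,t)$ and $a(\cdot,t)$ converge in $L^1_{\mathrm{loc}}$ to $\psi(\cdot,t_0)$ and $a(\cdot,t_0\pm)$. Since $H$ is bounded and nonnegative, \eqref{adec} gives
\[
E(t_0+)\le\tilde E(t_0+)\le\tilde E(t_0-)=E(t_0-).
\]
The same argument at $t_0=0$, using the initial term in \eqref{ent}, gives
\[
E(0+)\le2\int_{I_0}H\big(u^0\,|\,\psi(\cdot,0)\big)\,dx\le CA^2+o(1).
\]

Now integrate \eqref{dE} up to almost any $t<t_*$, use \eqref{err} and \eqref{quad}, and let $t\uparrow t_*$. By weak lower semicontinuity of the $L^2$ norm,
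\begin{equation}\label{diss}
\norm{u(\cdot,t_*)-\psi(\cdot,t_*)}^2_{L^2((-R,R))}+\int_0^{t_*}\sum_{\alpha\in\mathcal J(t)}\sigma_\alpha(\dot x_\alpha-\lambda_\alpha)^2\,dt\le CA^2+o(1).
\end{equation}

\subsection{Step 2: The cost of the shifts}
The total strength of the shocks is at most $L\le C$. Lemma \ref{lem:L1}, the Cauchy--Schwarz inequality and \eqref{diss} yield
\begin{equation}\label{shift}
\norm{\psi(\cdot,t_*)-v(\cdot,t_*)}_{L^1((-R,R))}\le C\sqrt{t_*}\,A+o(1).
\end{equation}

\subsection{Step 3: Conclusion}
Since $|\psi-v|\le C$, the triangle inequality with \eqref{diss} and \eqref{shift} gives
\begin{align*}
\norm{u(\cdot,t_*)-v(\cdot,t_*)}_{L^2((-R,R))}&\le\norm{u(\cdot,t_*)-\psi(\cdot,t_*)}_{L^2((-R,R))}+C\norm{\psi(\cdot,t_*)-v(\cdot,t_*)}_{L^1((-R,R))}^{1/2}\\
&\le CA+Ct_*^{1/4}\sqrt A+o(1).
\end{align*}
Letting $\delta\to0$ proves the first inequality in \eqref{mainest}. Since $\V$ is bounded, $A\le C(R+sT)^{1/2}$. The second inequality follows with $K=C(R+sT)^{1/4}$. \qed

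\begin{thebibliography}{99}

\bibitem{BJ} P. Baiti and H. K. Jenssen, \emph{On the front-tracking algorithm}, J. Math. Anal. Appl. 217 (1998), 395--404.

\bibitem{Bbook} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{BLY} A. Bressan, T.-P. Liu and T. Yang, \emph{$L^1$ stability estimates for $n\times n$ conservation laws}, Arch. Ration. Mech. Anal. 149 (1999), 1--22.

\bibitem{CFK1} G. Chen, C. Faile and S. G. Krupa, \emph{Solutions to conservation laws are H\"older-stable in $L^2$ in the weak-BV setting}, arXiv:2507.23645.

\bibitem{CFK2} G. Chen, C. Faile and S. G. Krupa, \emph{Quantitative weak-BV stability of ``wild'' solutions to compressible Euler equations, with a view towards higher systems}, arXiv:2509.16432.

\bibitem{CKV} G. Chen, S. G. Krupa and A. F. Vasseur, \emph{Uniqueness and weak-BV stability for $2\times2$ conservation laws}, Arch. Ration. Mech. Anal. 246 (2022), 299--332.

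\bibitem{CKV2} G. Chen, S. G. Krupa and A. F. Vasseur, \emph{$L^2$ stability and weak-BV uniqueness for nonisentropic Euler equations}, as cited in \cite{CFK2}.

\bibitem{CFL} G.-Q. Chen, H. Frid and Y. Li, \emph{Uniqueness and stability of Riemann solutions with large oscillation in gas dynamics}, Comm. Math. Phys. 228 (2002), 201--217.

\bibitem{ChFK} J. Cheng, C. Faile and S. G. Krupa, \emph{The unique limit of the Glimm--Lax construction for Sobolev data and obstructions to 1-d convex integration}, arXiv:2601.01349.

\bibitem{Daf} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{DiP} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{Glimm} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

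\bibitem{GKV} W. Golding, S. G. Krupa and A. F. Vasseur, \emph{Sharp $a$-contraction estimates for small extremal shocks}, J. Hyperbolic Differ. Equ. 20 (2023); arXiv:2012.09261.

\bibitem{KMOV} M.-J. Kang, J. Meng, H. Oh and A. F. Vasseur, \emph{Weak-BV stability of inflow and outflow problems for the isentropic Euler system}, arXiv:2610.03236.

\bibitem{KV} M.-J. Kang and A. F. Vasseur, \emph{Criteria on contractions for entropic discontinuities of systems of conservation laws}, Arch. Ration. Mech. Anal. 222 (2016), 343--391.

\bibitem{Leger} N. Leger, \emph{$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method}, Arch. Ration. Mech. Anal. 199 (2011), 761--778.

\bibitem{LV} N. Leger and A. Vasseur, \emph{Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations}, Arch. Ration. Mech. Anal. 201 (2011), 271--302.

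\bibitem{SV} D. Serre and A. F. Vasseur, \emph{About the relative entropy method for hyperbolic systems of conservation laws}, Contemp. Math. 658 (2016), 237--248.

\end{thebibliography}

\end{document}
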